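\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf Possible Couplings at Points of\\ Maximally Enhanced Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a point where every modulus is charged under an unbroken symmetry,
the gauge couplings are pure numbers, and it has been an open question
whether they can be small. In toroidal compactifications to four
dimensions they cannot: every charge has $\alpha\ge 1/2$. In
level-matched $\Z_N$ CHL strings the bound is
$\alpha\ge 1/(2\sqrt N)$. Known dualities imply that the $\Z_{15}$
model has a point which saturates it. All eight abelian gauge fields
are weakly coupled there, with $\alpha\approx0.13$ or $0.26$, and the
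two non-abelian couplings are equal.
\end{abstract}

\section{Introduction}

If the ground state of string theory is selected by symmetry, how
small can its couplings be? Dine, Nir and Shadmi proposed that the
vacuum lies at a point of {\it maximally enhanced symmetry}, where
every modulus is charged under some unbroken symmetry \cite{dns}. No
tadpole can arise at such a point, and the early universe has a reason
to start there. The trouble is with the gauge couplings. Their
example, the heterotic string on $T^6$ at the self-dual dilaton, has
$g^2/4\pi=1$. They conjectured that other examples have small, unified
couplings. In his survey of the scales of new physics, Dine observed
that $\alpha\sim1$ is generic at these points, and left open whether
there are exceptions \cite{dine} (see also \cite{dinemore}).

Isolated fixed points of duality groups have recently been taken up
again as critical points of the potential \cite{bcv}. I know, however,
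of no general bound on the couplings at such points. Nor do I know of
such a point in the moduli space of a flat four dimensional vacuum
where the couplings have been shown to be weak.

Both can be supplied when there is enough supersymmetry for the
two-derivative action to be exact. Let $\alpha(\gamma)$ be the fine
structure constant of a nonzero charge $\gamma$, which may be
electric, magnetic or dyonic. The results are as follows.
\begin{itemize}
\item[{\bf A.}] At every maximally symmetric point of type II string
theory on $T^6$, every charge has $\alpha\ge1/2$. The bound is
attained.

\item[{\bf B.}] Consider an $\cN=4$ theory with magnetic lattice
$\Lambda$ and electric lattice $\Lambda^*$, where
$N\Lambda^*\subset\Lambda\subset\Lambda^*$. At every maximally
symmetric point, every charge has
\begin{equation}
\alpha\ \ge\ \frac1{2\sqrt N}. \label{b1}
\end{equation}
Suppose also that $P^2$ and $NQ^2$ are even for all $P\in\Lambda$ and
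$Q\in\Lambda^*$. Then every charge $(Q,P)$ for which $Q^2$, $P^2$ and
$Q\cdot P$ do not all vanish has
\begin{equation}
\alpha\ \ge\ \frac1{\sqrt N}. \label{b2}
\end{equation}
This includes all massless $W$ bosons, so (\ref{b2}) bounds the
non-abelian couplings.

\item[{\bf C.}] The CHL strings with $N=11$ and $N=15$ have maximally
symmetric points which saturate both bounds. The gauge algebra is
$su(2)^2\oplus u(1)^6$. In one duality frame, four of the eight basic
electric charges have $\alpha=1/(2\sqrt N)$, the other four have
$\alpha=1/\sqrt N$, and both $su(2)$ factors have
$g^2/4\pi=1/\sqrt N$.
\end{itemize}
It follows that the least coupling at any maximally symmetric point of
any level-matched cyclic CHL model is exactly $1/(2\sqrt{15})$.

A and B are theorems about the charge lattices. C rests on three
published dualities, stated in section 5: string-string duality, the
Fricke duality of Persson and Volpato \cite{pv}, and
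Berglund-H\"ubsch mirror symmetry \cite{bh}. Fricke duality generally
moves the other moduli even when it fixes the dilaton. What has to be
found is a point that it leaves fixed, at which no modulus is neutral.

\section{Charges, Couplings and Symmetries}

The charges of $r$ abelian gauge fields form a lattice $\Gamma$ of
rank $2r$, with an integral Dirac pairing
$\langle\gamma,\gamma'\rangle$. Vector exchange between two static
particles of charge $\gamma$ at a distance $d$ gives a potential
$\alpha(\gamma)/d$. This defines $\alpha(\gamma)$ without reference to
a duality frame or to the normalization of the fields. One has
\begin{equation}
2\alpha(\gamma)=|\gamma|^2\equiv\langle\gamma,J\gamma\rangle ,
\end{equation}
where $J$ is the complex structure on charge space determined by the
gauge kinetic terms. For one gauge field,
$|\gamma|^2=|q+\tau p|^2/{\rm Im}\,\tau$ with
$\tau=\theta/2\pi+2\pi i/e^2$, so the self-dual point $\tau=i$ has
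$\alpha=1/2$. For the $W$ boson of an $SU(2)$ theory,
$\alpha=g^2/4\pi$.

Since $J$ is orthogonal,
\begin{equation}
|\langle\gamma,\gamma'\rangle|\le|\gamma|\,|\gamma'|. \label{dirac}
\end{equation}
The left side is an integer, so {\it any two charges with $\alpha<1/2$
are mutually local}. If there are $r$ independent charges of this
kind, they define a preferred electric frame.

Let $G$ be the group of dualities which fix a given point of the
moduli space. It acts on $\Gamma$ preserving the norm, so it is
finite. It need only preserve the pairing up to sign, so that $CP$ is
allowed. The point is {\it maximally symmetric} if $G$ leaves no
nonzero tangent vector to the moduli space invariant. Points with
non-abelian gauge symmetry are included, because the Weyl group is
part of $G$, and a Cartan scalar which is Weyl invariant is neutral
under the connected gauge group.

Equation (\ref{dirac}) already explains why small couplings are rare.
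If $\alpha(\gamma)<1/2$, the whole $G$-orbit of $\gamma$ must be
mutually local. Gepner points were suggested as examples in
\cite{dinemore}, so consider type IIB on the Fermat quintic. The phase
symmetries split $H^3$ into $204$ complex lines with distinct
characters \cite{shioda}. They commute with $J$, so $J$ preserves each
line, and hence every invariant subspace. The span of the orbit of
$\gamma$ therefore contains $J\gamma$, and the orbit is not mutually
local. Every charge at this point has $\alpha\ge1/2$.

In general the symmetries do not determine $J$ in this way. They need
only act nontrivially on the deformations which are actual moduli, and
one must work harder.

\section{Maximal Supersymmetry}

Type II theory on $T^6$ has charges in the ${\bf 56}$ of $E_{7(7)}$
\cite{ht}. The strategy for A is to build a neutral modulus out of any
charge with $|\gamma|<1$. Two of the devices are old. Taking
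commutators of the shortest elements goes back to Bieberbach and
Zassenhaus. Varying the length of a vector along its orbit is the
method of Kempf and Ness \cite{kn}.

Let $v_\mu$ be an orthonormal basis of weight vectors. The roots have
$\beta^2=2$, and the weights have $\mu\cdot\nu=\pm3/2$ or $\pm1/2$.
The generator $e_\beta=e_{-\beta}^T$ takes $v_\mu$ to
$\pm v_{\mu+\beta}$ if $\mu+\beta$ is a weight, and to zero otherwise.
The only nonzero pairings are $\langle v_\mu,v_{-\mu}\rangle=\pm1$. On
the Lie algebra $\fe$, define
\[
B(x,y)=\tfrac1{12}{\rm tr}_{56}(xy),\qquad |x|^2=B(x,x^T),
\]
so that $|e_\beta|=1$.

I keep these norms fixed and let the lattice move. Then $\Gamma$ is
the image of $\bigoplus\Z v_\mu$ under an element of $E_{7(7)}$, and
$G$ consists of orthogonal matrices which preserve $\Gamma$ and
normalize $\fe$. The $70$ moduli are the symmetric matrices in $\fe$.

The lattice $\fe_\Z=\{x\in\fe: x\Gamma\subset\Gamma\}$ is conjugate to
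the span of the $e_\beta$ and the coroots, and $B$ is even on it. It
has index two in its dual $\fe_\Z^*$, and the other coset has
$B(x,x)\in\frac32+2\Z$. A nilpotent element of $\fe_\Z^*$ therefore
lies in $\fe_\Z$.

Call an element of $\fe$, or of the ${\bf 56}$, {\it minimal} if it is
conjugate under $E_{7(7)}$ to a nonzero multiple of a root vector, or
of a weight vector. This property is preserved by $G$. I need two
standard facts.
\begin{itemize}
\item By the Iwasawa decomposition, one minimal element can be brought
to this form by the maximal compact subgroup. In particular, a minimal
$x\in\fe$ has operator norm $|x|$.
\item By the Bruhat decomposition, two minimal elements can be brought
to this form simultaneously by $E_{7(7)}$.
\end{itemize}
Assume now that the point is maximally symmetric.

\medskip\noindent
{\bf Step 1. Every minimal $x\in\fe_\Z$ has $|x|\ge1$.}
Suppose the least such norm is $m<1$, and let $R$ be the finite set of
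minimal elements of $\fe_\Z$ with norm $m$. For $x,y\in R$, the
integer $B(x,y)$ is at most $m^2$ in magnitude, so it vanishes. Hence
$x=c\,ue_\beta u^{-1}$ and $y=c'\,ue_{\beta'}u^{-1}$, with
$u\in E_{7(7)}$ and $\beta+\beta'\ne0$.

Suppose $\beta+\beta'$ is a root. Choose the positive roots so that it
is the highest one, and write $u=kan$ in the corresponding Iwasawa
decomposition. Conjugation by $n$ fixes $e_{\beta+\beta'}$, and adds
to $e_\beta$ and $e_{\beta'}$ only terms orthogonal to them. So
\[
|x|\ge|c|\,a^\beta,\qquad |y|\ge|c'|\,a^{\beta'},\qquad
|[x,y]|=|cc'|\,a^{\beta+\beta'}\le m^2<m .
\]
This is impossible, since $[x,y]$ is a minimal element of $\fe_\Z$.
Thus the elements of $R$ commute.

The matrix $\sum_{x\in R}[x,x^T]$ is symmetric and $G$-invariant, so
it vanishes. Let $E$ be the common kernel of $R$. The expectation
value of this matrix in a vector $w\in E$ is $\sum|x^Tw|^2$, so every
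$x^T$ annihilates $E$. Every $x\in R$ therefore maps $E^\perp$, which
is nonzero, to itself. Commuting nilpotent matrices on $E^\perp$ have
a common null vector there, and this contradicts the definition of
$E$.

\medskip\noindent
{\bf Step 2. Every minimal charge has $|\gamma|\ge1$.}
For $a,b\in\Gamma$, define $a\times b\in\fe_\Z^*$ by
$B(a\times b,x)=\langle xa,b\rangle$. If $z=a\times b$ is minimal, it
lies in $\fe_\Z$, and
$|z|^2=\langle z^Ta,b\rangle\le|z|\,|a|\,|b|$. By step 1,
\begin{equation}
a\times b\ \ \hbox{minimal}\quad\Longrightarrow\quad |a|\,|b|\ge1 .
\label{cross}
\end{equation}

Suppose a minimal charge has norm less than one, and let $a,b$ lie in
its $G$-orbit $O$. They are mutually local, so they are conjugate to
multiples of $v_\mu$ and $v_\nu$ with $\mu+\nu\ne0$. Their product
then has nonzero weight, and is either minimal or zero. By
(\ref{cross}) it is zero.

Rotate one element $a\in O$ to lie along $v_\mu$. The condition
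$a\times b=0$ says that $b$ has zero pairing with $\fe\,v_\mu$, which
is the span of the $v_\nu$ with $\mu\cdot\nu>0$. So every $b\in O$ has
components only along weights with $\mu\cdot\nu>0$. Let $h$ be the
Cartan element with $hv_\nu=(\mu\cdot\nu)v_\nu$. The $G$-invariant
linear function $x\mapsto\sum_{b\in O}b^Txb$ on the moduli is positive
at $x=h$. Its gradient is a neutral modulus, which is a contradiction.

\medskip\noindent
{\bf Step 3. Every charge has $|\gamma|\ge1$.}
The quartic invariant $I_4$ has integer coefficients on $\Gamma$ when
normalized to $4q_1q_2q_3q_4$ on the usual four-charge configuration.
In terms of the skew eigenvalues $z_i$ of the central charge matrix
\cite{kk}, scaled so that $|\gamma|^2=\sum|z_i|^2$,
\[
4I_4=A-2C+8\,{\rm Re}\,(z_1z_2z_3z_4),\qquad
A=\sum_i|z_i|^4,\quad C=\sum_{i<j}|z_iz_j|^2 .
\]
The arithmetic-geometric mean inequality gives
$6|z_1z_2z_3z_4|\le C\le3A/2$. Hence $4|I_4|\le A+2C=|\gamma|^4$.

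Kellogg's theorem says that a real homogeneous polynomial $p$ of
degree $d$ has $\max|\nabla p|=d\max|p|$ on the unit sphere
\cite{kellogg}. Define $t$ by $\langle t,\cdot\rangle=dI_4|_\gamma$.
It lies in $\Gamma$, since the pairing is unimodular, and the theorem
gives $|t|\le|\gamma|^3$.

If $|\gamma|<1$, the integer $I_4$ vanishes. There are three nonzero
orbits with $I_4=0$ \cite{orbits}, represented by
\[
v_{\mu_1},\qquad v_{\mu_1}+v_{\mu_2},\qquad
v_{\mu_1}+v_{\mu_2}+v_{\mu_3},\qquad\quad
\mu_i\cdot\mu_j=-\tfrac12\ \ (i\ne j).
\]
The first is excluded by step 2. For the second,
$\gamma\times\gamma$ is conjugate to $\pm2e_{\mu_1+\mu_2}$, which
contradicts (\ref{cross}). For the third, $t$ is conjugate to
$\pm4v_{\mu_1+\mu_2+\mu_3}$ and has $|t|<1$, which contradicts step 2.
This proves that $\alpha\ge1/2$.

\medskip
The bound is attained at $\Gamma=\bigoplus\Z v_\mu$. There $G$
contains the elements $\exp\frac\pi2(e_\beta-e_{-\beta})$. Their
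squares multiply $e_{\beta'}$ by $(-1)^{\beta\cdot\beta'}$, so a
neutral modulus must lie in the Cartan subalgebra. They act on this
subalgebra as the Weyl reflections, which leave nothing invariant.

\section{Sixteen Supercharges}

An $\cN=4$ theory with $n$ vector multiplets has moduli space locally
of the form
\[
\frac{SL(2,\R)}{U(1)}\times\frac{O(6,n)}{O(6)\times O(n)} .
\]
The first factor is the axio-dilaton $S=S_1+iS_2$. A point of the
second is a splitting $v=v_++v_-$ of $\R^{6,n}$, with invariant form
$v^2=v_+^2-v_-^2$ and positive form $\|v\|^2=v_+^2+v_-^2$. A charge is
a pair $\gamma=(Q,P)\in\Lambda^*\oplus\Lambda$, and \cite{sen}
\begin{equation}
\langle\gamma,\gamma'\rangle=Q\cdot P'-P\cdot Q',\qquad
|\gamma|^2=\frac{\|Q+S_1P\|^2}{S_2}+S_2\|P\|^2 . \label{norm}
\end{equation}
A duality is a pair $(s,h)$, where the real matrix $s$, with
$\det s=\pm1$, acts on the doublet $(Q,P)$, and $h\in O(6,n)$. To
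prove B, I assume only that the pair preserves $\Gamma$. Neither $s$
nor $h$ need do so separately.

For two charges, form the matrix
\[
X(\gamma,\gamma')=
\begin{pmatrix}Q\cdot Q'&Q\cdot P'\\ P\cdot Q'&P\cdot P'\end{pmatrix}.
\]
Its upper left entry lies in $\Z/N$ (the integer multiples of $1/N$),
and the others are integers. Any sum of such matrices therefore has
determinant in $\Z/N$. A duality takes $X$ to $sXs^T$, which is again
a matrix of this kind.

Pass to an orthonormal frame by setting
\[
\hat X=\nu X\nu^T,\qquad \hat s=\nu s\nu^{-1},\qquad
\nu=\frac1{\sqrt{S_2}}\begin{pmatrix}1&S_1\\0&S_2\end{pmatrix}.
\]
This does not change determinants. Regard $\gamma$ as a
$2\times(6+n)$ matrix. Then $|\gamma|$ is the Euclidean norm of
$\nu\gamma$, and $\hat X=(\nu\gamma)\eta(\nu\gamma')^T$ with
$\eta={\rm diag}(1_6,-1_n)$. By the Schwarz inequality, the singular
values of $\hat X$ obey
\begin{equation}
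\sigma_1+\sigma_2\le|\gamma|\,|\gamma'| . \label{sv}
\end{equation}

For elements of $G$, the matrix $\hat s$ is orthogonal. A finite group
in $O(2)$ whose only rotations are $\pm1$ leaves a real component of
$\delta S$ invariant. So at a maximally symmetric point some $\hat s$
is a rotation, through an angle $\theta$ with $\sin\theta\neq0$.

Suppose $X(\gamma,\gamma')\ne0$. There are two cases.
\begin{itemize}
\item $X$ has rank two. Then $\sigma_1\sigma_2=|\det X|\ge1/N$, and
(\ref{sv}) gives $|\gamma|\,|\gamma'|\ge2/\sqrt N$.
\item $X$ has rank one. Write $\hat X=xy^T$, so that
$\sigma_1=|x|\,|y|$. Adding the rotated matrix gives
\begin{equation}
\det(X+sXs^T)=(x\wedge\hat sx)(y\wedge\hat sy)=\sigma_1^2\sin^2\theta .
\label{rot}
\end{equation}
This is a nonzero multiple of $1/N$, so
$|\gamma|\,|\gamma'|\ge\sigma_1\ge1/\sqrt N$.
\end{itemize}

Now suppose that a nonzero charge has $|\gamma|^2<1/\sqrt N$. Then $X$
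vanishes on every pair of charges in its orbit. The electric and
magnetic parts of these charges span a nonzero subspace
$E\subset\R^{6,n}$ which is totally null, and is invariant under every
$h$ occurring in $G$. Let $w^i$ be a basis of $E$, orthonormal in the
positive form. Since $E$ is null,
$w^i_+\cdot w^j_+=w^i_-\cdot w^j_-=\frac12\delta^{ij}$. The tensor
\[
\sum_i w^i_+\otimes w^i_-\ \in\ \R^6\otimes\R^n
\]
is therefore nonzero. It does not depend on the choice of basis, so it
is $G$-invariant. It is a neutral modulus, and this contradiction
proves (\ref{b1}).

For (\ref{b2}), take $\gamma'=\gamma$, so that $X\ne0$ by hypothesis.
The rank two case is already done. In the rank one case, write
\[
X=\begin{pmatrix}a&b\\b&d\end{pmatrix},\qquad
a\in2\Z/N,\quad d\in2\Z,\quad b\in\Z,
\]
and use primes for the entries of $sXs^T$. The determinant (\ref{rot})
is $ad'+a'd-2bb'$. If $N$ is even, each term is a multiple of $4/N$.
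If $N$ is odd, $Nb^2=Nad\in4\Z$ shows that $b$ is even, and the same
is true. So $|\gamma|^2\ge\sigma_1\ge2/\sqrt N$, which is (\ref{b2}).
A massless $W$ boson has $Q_+=P_+=0$, so $Q^2+P^2<0$ and the bound
applies to it.

The heterotic string on $T^6$ has $N=1$. The value $g^2/4\pi=1$ found
in \cite{dns} is thus the best possible anywhere on that moduli space.

\section{Smaller Couplings: Fixed Points of Fricke Duality}

The bound suggests looking at large $N$, and CHL strings \cite{chl}
provide candidates. I will use the following published results.
\begin{itemize}
\item {\it The models} \cite{pv}. Let $\cC$ be a K3 conformal field
theory, and $g$ a level-matched symmetry of order $N$ which preserves
spacetime supersymmetry. Divide type IIA on $\cC\times T^2$ by $g$
combined with a shift by $1/N$ of the first circle. This is dual to a
heterotic orbifold, with $S=T_{\rm IIA}$, $T=S_{\rm IIA}$ and the same
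complex structure $U$. The Ramond-Ramond potentials become Wilson
lines. The magnetic lattice is
\[
\Lambda=H(N)\oplus H\oplus K,
\]
where $H$ is the hyperbolic plane, $H(N)$ is $H$ with its form
multiplied by $N$, and $K$ is the $g$-invariant part of the D-brane
lattice $\Gamma^{4,20}$. The possible $g$ are classified
\cite{ghv,pv}. All have $N\le15$. Those of orders $11$ and $15$ have
Frame shapes $1^211^2$ and $1\cdot3\cdot5\cdot15$, and are
level-matched.

\item {\it Fricke duality} \cite{pv}. T-duality on both IIA circles
replaces $(\cC,g)$ by the orbifold $\cC/\langle g\rangle$ with its
quantum symmetry. It takes $S\to-1/(NS)$. On a rectangular torus, with
radii measured in string units before the quotient, it takes
$R_1\to N/R_1$ and $R_2\to1/R_2$. Like any T-duality, it fixes the
four dimensional IIA axio-dilaton and acts linearly on the
Ramond-Ramond potentials.

\item {\it Mirror symmetry} \cite{bh}. Let
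$W=\sum_i\prod_jx_j^{A_{ij}}$ be a nondegenerate superpotential with
as many terms as fields, and let $W^T$ have the transposed exponents.
Let $D(W)$ be its group of diagonal symmetries of determinant one, and
suppose that this contains the grading element $j$. Then the
Landau-Ginzburg orbifold $W/D(W)$ is mirror to
$W^T/\langle j\rangle$. The quantum symmetries dual to
$D(W)/\langle j\rangle$ become the phase symmetries
$D(W^T)/\langle j\rangle$.
\end{itemize}
Since $\Gamma^{4,20}$ is unimodular, $K^*$ is its image under
$\frac1N\sum_kg^k$. Thus $NK^*\subset K$, and (\ref{b1}) applies to
all of these models. For odd $N$ the evenness condition of (\ref{b2})
follows as well, because $NQ^2$ is an integer and $(NQ)^2$ is even.

\subsection*{Two K3 theories which are their own orbifolds}

Take the cubic superpotentials
\begin{align*}
W_{11}&=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1+x_6^3,\\
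W_{15}&=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_1+x_5^3+x_6^3 ,
\end{align*}
and let $\cC=W_N/\langle j\rangle$, where $j$ multiplies every field
by $\omega=e^{2\pi i/3}$. Cubic models of this kind and their
symmetries were studied in \cite{cfhp}. They are K3 theories, and
linear symmetries of determinant one preserve the supersymmetry.
Define
\begin{align*}
g_{11}&={\rm diag}(\xi,\xi^9,\xi^4,\xi^3,\xi^5,1),
&\xi&=e^{2\pi i/11},\\
g_{15}&={\rm diag}(\zeta,\zeta^3,\zeta^4,\zeta^2,\omega,\omega^2),
&\zeta&=e^{2\pi i/5}.
\end{align*}

Around a loop of $k$ fields, each phase is the inverse square of the
one before, so the diagonal symmetries of the loop form a cyclic group
of order $|(-2)^k-1|$. The full diagonal groups are
$\Z_{33}\times\Z_3$ and $\Z_{15}\times\Z_3^2$. In each, determinant
one is a condition of index three, so
\[
D(W_N)=\langle j\rangle\times\langle g_N\rangle .
\]

The only $g_N$-invariant cubic monomials are the six which appear in
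$W_N$. These are linear combinations of the $x_i\partial_iW_N$, and
vanish in the chiral ring. None of the twenty marginal multiplets of
$\cC$ is therefore invariant. So $K$ is positive definite of rank
four, and the CHL model has $n=2$.

Transposition only reverses the loop, so $W_N^T$ is $W_N$ after
relabeling the fields. Mirror symmetry then identifies
$\cC/\langle g_N\rangle=W_N/D(W_N)$ with $\cC$, and the quantum
symmetry with some generator $g_N^a$. The mirror map for K3 takes IIA
to IIA.

The power $a$ can be removed. For $N=11$, cyclic permutation of
$x_1,\dots,x_5$ has determinant one and conjugates $g_{11}$ to
$g_{11}^9$. For $N=15$, cyclic permutation of $x_1,\dots,x_4$,
combined with $x_5\leftrightarrow x_6$, has determinant one and
conjugates $g_{15}$ to $g_{15}^8$. The powers of $9$ modulo $11$ are
$\{1,3,4,5,9\}$, and those of $8$ modulo $15$ are $\{1,2,4,8\}$. Up to
sign, these are all the units. A remaining sign is equivalent to
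reversing the shift, and is undone by rotating $T^2$ through $\pi$.

\subsection*{The fixed point}

Combining Fricke duality with these identifications gives a duality
$F$ which takes the model built on $(\cC,g_N)$ to itself. Set the
Ramond-Ramond potentials to zero, and take the IIA torus rectangular,
with no $B$ field and with $R_1=\sqrt N$, $R_2=1$. Since
$T_{\rm IIA}=iR_1R_2/N$ and $U=iR_2/R_1$, this means
$S=U=i/\sqrt N$. At weak IIA coupling, $F$ fixes these points for any
$T$. It is an isometry of the exact moduli space, so by analyticity it
fixes them for all $T$. Choose
\begin{equation}
S=T=U=\frac i{\sqrt N}. \label{point}
\end{equation}
The heterotic torus then also has $R_1=\sqrt N$ and $R_2=1$, in its
own string units.

Write vectors in $\R^{6,2}$ in terms of heterotic momenta and
windings, as $v=(n_1,w_1;n_2,w_2;k)$. At the point (\ref{point}),
\begin{equation}
v^2=2n_1w_1+2n_2w_2+k^2,\qquad
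\|v\|^2=\frac{n_1^2}N+Nw_1^2+n_2^2+w_2^2+k^2 . \label{coords}
\end{equation}
Electric charges have $n_1,Nw_1,n_2,w_2\in\Z$ and $k\in K^*$. Magnetic
charges have $n_1/N,w_1,n_2,w_2\in\Z$ and $k\in K$. Since $F$ takes
$S\to-1/(NS)$, it acts on charges as
\[
F(Q,P)=\bigl(-hP/\sqrt N,\ \sqrt N\,hQ\bigr)
\]
for some $h\in O(6,2)$. It fixes the point, so $h$ preserves the
negative two-plane.

There are fourteen real moduli, and we can now check that none is
neutral. Both components of $\delta S$ are odd under $F$. The second
heterotic circle is untouched by the orbifold and is at its self-dual
radius, so there is an $su(2)$ gauge symmetry. Its Weyl reflection $r$
is the reflection in
\[
\rho=(0,0;1,-1;0),
\]
which lies in the negative plane. The conjugate $FrF^{-1}$ is the
reflection in $h\rho$.

The vectors $\rho$ and $h\rho$ are orthogonal. Indeed,
$\rho\in\Lambda$, and $h\rho/\sqrt N\in\Lambda^*$ because $F(0,\rho)$
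is a charge. Their product is an integer, and by the Schwarz
inequality in the negative plane its magnitude is at most
$2/\sqrt N<1$. So $rFrF^{-1}$ acts as $-1$ on the negative plane and
as $+1$ on the positive one. The remaining twelve moduli are odd under
it, and the point (\ref{point}) is maximally symmetric.

\subsection*{The couplings}

From (\ref{norm}),
\[
\alpha(Q,P)=\frac{N\|Q\|^2+\|P\|^2}{2\sqrt N}.
\]
The magnetic charges with $n_2=1$ or $w_2=1$, and all other entries
zero, have $\|P\|^2=1$.

Two more short vectors come from $K$. The B-type branes of $\cC$ are
the graded matrix factorizations of $W_N$, which form the K3 category
of the cubic fourfold $W_N=0$ \cite{orlov}. For any smooth cubic, the
charge lattice of this category contains a positive definite copy of
the root lattice $A_2$, fixed pointwise by the automorphisms of the
cubic \cite{at}. So $A_2\subset K$.

We thus have four independent magnetic charges. Their images under $F$
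are four independent electric charges with the same norms and inner
products. All eight have $\alpha<1/2$, so by (\ref{dirac}) they are
mutually local. In the frame where all eight are electric, the matrix
of fine structure constants is
\begin{equation}
\alpha_{ij}=\frac1{2\sqrt N}\left[\,1_4\oplus
\begin{pmatrix}2&-1\\-1&2\end{pmatrix}\oplus
\begin{pmatrix}2&-1\\-1&2\end{pmatrix}\right].
\end{equation}
The massless charges $(0,\rho)$ and $F(0,\rho)$ are the $W$ bosons of
the two $su(2)$ factors in this frame. Both have $\alpha=1/\sqrt N$.
This establishes C.

\section{Some Closing Cautions}

A maximally symmetric point can, then, have non-abelian couplings
which are weak, and equal as a result of symmetry. For $N=15$ the
gauge instanton factor is
$e^{-8\pi^2/g^2}=e^{-2\pi\sqrt{15}}\approx3\times10^{-11}$. It was
argued in \cite{dns} that symmetry restoration should require
non-perturbative effects which are not negligible. That is true here,
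since $e^{2\pi iS}\approx0.2$. The gauge instanton factor is the
fifteenth power of this number.

Supergravity and charge quantization alone would allow the couplings
to be arbitrarily small. For any $N$, take $\Lambda$ to be three
copies of $H(N)\oplus H$, each with the norm (\ref{coords}), and set
$S=i/\sqrt N$. On each copy let
\[
h(n_1,w_1;n_2,w_2)=
\bigl(\sqrt N n_2,\ w_2/\sqrt N;\ n_1/\sqrt N,\ \sqrt N w_1\bigr).
\]
Then $F$ and the three reflections $r$ preserve the lattice and leave
no modulus neutral, and both bounds in B are saturated. What limits
$N$ is the supply of string vacua.

The examples fall short of a realistic theory. They have $\cN=4$
supersymmetry, and their non-abelian coupling is about $1/4$. By
(\ref{b2}), a unified coupling of $1/25$ would need $N\ge625$. In
vacua without vector multiplets there are no null charges, so under
the same lattice hypotheses (\ref{b2}) applies to every charge. Such
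vacua would need $N>60$ to improve on the $\Z_{15}$ model, while the
orbifolds recently constructed in \cite{islands} have order at most
$30$. Models which are not level-matched can have lattices which are
not of the form $\Lambda^*\oplus\Lambda$ \cite{pv}, and I have not
treated them. With $\cN=1$ supersymmetry, where the gauge couplings
are not tied to the geometry of the moduli space, the question remains
open.

\end{document}
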